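\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\id{\operatorname{id}}
\def\spec{\operatorname{Spec}}
\def\alg{\operatorname{alg}}
\def\red{\operatorname{red}}
\def\sm{\operatorname{sm}}
\def\divisor{\operatorname{div}}
\def\Fr{\operatorname{Fr}}
\def\Inv{\operatorname{Inv}}
\def\rank{\operatorname{rank}}
\def\Pic{\operatorname{Pic}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{A sharp bound on invariant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
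Let $\phi_1,\phi_2:Z\to X$ be dominant rational maps from a possibly reducible and nonreduced scheme to a variety, and suppose no nonconstant rational function $g$ satisfies $g\phi_1=g\phi_2$. A sharp bound is proved on the rank of the group of divisors on $X$ whose inverse images under $\phi_1$ and $\phi_2$ agree. The bound is uniform in algebraic families, and it holds in every characteristic and for compact complex spaces. This strengthens a finiteness theorem of Bell, Moosa and Topaz and settles the three problems they left open. It is also shown that a dominant rational self-map $\phi$ in characteristic $p$, separable or not, has infinitely many totally invariant hypersurfaces if and only if $g\phi^m=g^{p^k}$ for some nonconstant $g$ and some $m\geq1$, $k\geq0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $K$ be an algebraically closed field of any characteristic. Our main result is:

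\begin{theorem}
\label{main}
Let $X$ be an algebraic variety and $Z$ an algebraic scheme over $K$, and let $\phi_1,\phi_2:Z\to X$ be rational maps, dominant on every irreducible component of $Z$. The next two conditions are equivalent.
\begin{itemize}
\item[(1)]
For some dense open $V\subseteq Z$, which both maps send regularly into $X^{\sm}$, infinitely many effective divisors $H$ on $X$, with distinct supports, satisfy
$$\phi_1^{-1}(H)=\phi_2^{-1}(H)\quad\text{on }V.$$
\item[(2)]
Some $g\in K(X)\setminus K$ satisfies $g\phi_1=g\phi_2$.
\end{itemize}
When $Z$ is reduced and $\phi_1,\phi_2$ are separable on each component, a third equivalent condition is:
\begin{itemize}
\item[(3)]
Infinitely many hypersurfaces $H$ on $X$ satisfy $\phi_1^*H=\phi_2^*H$.
\end{itemize}
Moreover, ``infinitely many'' can be replaced by ``more than $N$ linearly independent'', for an explicit $N$ depending on $X,Z,\phi_1,\phi_2$ and, in~(1), on $V$. One $N$ serves for all members of an algebraic family of such data.
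\end{theorem}

\noindent
We follow the terminology of Bell, Moosa and Topaz~\cite{bmt}. Algebraic schemes are separated and of finite type, varieties are integral, and hypersurfaces are reduced and of pure codimension one. A {\em divisor} is a finite integer combination of irreducible hypersurfaces that meet the smooth locus $X^{\sm}$. We write $\phi^{-1}(H)$ for the scheme-theoretic inverse image, and more generally $\phi^{-1}(D)$ for the pullback of a Cartier divisor. The {\em proper transform} $\phi^*H$ consists of those components of the closure of the preimage of $H$ that dominate a component of $H$. A function $g$ with $g\phi_1=g\phi_2$ on a dense open subscheme of $Z$ is called {\em invariant}.

If $K$ has characteristic zero, or $Z$ is reduced, then the $H$ in~(1) can be taken reduced. For irreducible $Z$ in characteristic zero, the equivalences are therefore Theorem~1.1 of~\cite{bmt}. (Multiplicities are needed in general. In characteristic $p$ the derivation $d/dx$ kills $x^p$, but preserves no reduced hypersurface on the line.) That paper poses three problems: to find a bound that is uniform in families, to treat complex analytic spaces, and, in its Question~8.2, to prove the equivalence of~(2) and~(3) for separable maps in positive characteristic without restricting the fields of definition of the hypersurfaces. Theorem~\ref{main} solves the first and the third.

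The bound is best stated after compactifying. By a {\em model} we mean:
\begin{itemize}
\item a normal projective variety $X$, smooth if the characteristic is zero;
\item a projective scheme $Z$ and morphisms $\phi_1,\phi_2:Z\to X$, each mapping every irreducible component of $Z$ onto $X$; and
\item a dense open $V\subseteq Z$ without embedded components, which both morphisms send into $X^{\sm}$.
\end{itemize}
Let $\Inv$ be the group of divisors $D$ on $X$ with $\phi_1^{-1}(D)=\phi_2^{-1}(D)$ on $V$. Let $\rho(X)$ be the rank of the group of divisors modulo algebraic equivalence. Let $W$ be the normalisation of $Z_{\red}$, and $b$ the number of prime divisors of $W$ lying over $Z\setminus V$. A last number $c$ accounts for the nilradical $\mathcal N$ of $\mathcal O_V$. In positive characteristic $c=0$. In characteristic zero $c=h^0(V,\mathcal N)$ if $\mathcal N$ has complete support, as when $V$ is reduced or $V=Z$. Otherwise $c=h^0(W,\mathcal E)$ for the coherent sheaf $\mathcal E$ given in~(\ref{sheaf}). Put $t_+:=\max(t,0)$.

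\begin{theorem}
\label{bound}
If a model has no nonconstant invariant rational function then
\begin{equation}
\label{ineq}
\rank\Inv\ \leq\ \dim X+\rho(X)+(b-1)_++(c-1)_+.
\end{equation}
\end{theorem}

Equality occurs for every pair $b,c$; see Example~\ref{sharp}. Two special cases show what the inequality contains. The first concerns vector fields. Here we recover the classical Darboux--Jouanolou bound~\cite{jouanolou} exactly.

\begin{corollary}
In characteristic zero, a polynomial vector field $\delta$ of degree $d\geq1$ on $\mathbb A^n$ with $\binom{n+d-1}{n}+n$ irreducible invariant hypersurfaces has a nonconstant rational first integral.
\end{corollary}

\begin{proof}
Extend $\delta$ to a derivation $\mathcal O\to\mathcal O(d-1)$ on $X=\mathbb P^n$. Use Theorem~\ref{bound} with
\begin{itemize}
\item $V=Z=\spec\big(\mathcal O\oplus\mathcal O(d-1)\epsilon\big)$, where $\epsilon^2=0$,
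\item $\phi_1$ given by $f\mapsto f+\delta(f)\epsilon$, and $\phi_2$ by $f\mapsto f$.
\end{itemize}
The right side of~(\ref{ineq}) is $\binom{n+d-1}{n}+n$. The hyperplane at infinity is also invariant, so the left side is larger.
\end{proof}

The second concerns a self-correspondence $\phi_1,\phi_2:Z\to X$ on a smooth projective curve, with $Z$ a disjoint union of such curves. A set $S\subseteq X$ is {\em complete} if its two preimages agree, and {\em \'etale} if moreover both maps are \'etale there. Bella\"iche~\cite{bellaiche} proved the following in characteristic zero, and in some special cases in positive characteristic.

\begin{corollary}
In any characteristic, a self-correspondence on a curve with no nonconstant invariant function has at most two minimal nonempty finite \'etale complete sets.
\end{corollary}

\begin{proof}
Such sets are disjoint and belong to $\Inv$. Use Theorem~\ref{bound} with $V=Z$.
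\end{proof}

The same inequality solves the second problem of~\cite{bmt}. Define an {\em analytic model} like a model, but with $X$ a compact connected complex manifold, $Z$ a compact complex space, $\phi_1,\phi_2$ holomorphic, and $V$ Zariski open. Here $\rho(X)$ is the dimension of the span of the divisor classes in the Bott--Chern group $H^{1,1}_{BC}(X,\mathbb R)$. It is finite, and is the usual Picard number if $X$ is projective.

\begin{theorem}
\label{analytic}
Inequality~(\ref{ineq}) holds for every analytic model with no nonconstant invariant meromorphic function. The equivalences of Theorem~\ref{main} hold for meromorphic maps of compact complex spaces, with $X$ reduced and irreducible.
\end{theorem}

Bounds of the shape $\dim X+\rho(X)$ were known for certain endomorphisms. Cantat~\cite{cantat} showed that a dominant holomorphic endomorphism with more than $\dim X+h^{1,1}(X)$ totally invariant irreducible hypersurfaces preserves a fibration. Zhang~\cite{zhang} and Zhong~\cite{zhong} obtained the bound $\dim X+\rho(X)$ for classes of polarised and int-amplified endomorphisms. These results concern set-theoretic invariance. They are not special cases of~(\ref{ineq}), where ramified divisors have to be removed from $V$ and so contribute to $b$.

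The Frobenius map shows that separability cannot be dropped from~(3), as is pointed out in~\cite{bmt}. We prove that for self-maps Frobenius is the only obstruction. This gives the full positive characteristic form of Cantat's theorem on rational maps~\cite[Theorem~B]{cantat}.

\begin{theorem}
\label{frobenius}
Let $K$ have characteristic $p>0$, and let $\phi:X\to X$ be any dominant rational self-map of a variety. Infinitely many hypersurfaces $H$ satisfy $\phi^*H=H$ if and only if $g\phi^m=g^{p^k}$ for some $g\in K(X)\setminus K$, $m\geq1$ and $k\geq0$.
\end{theorem}

Let us describe the proofs and their sources. The argument of~\cite{bmt} makes the invariant divisors principal over a finitely generated field, and so brings in a Mordell--Weil rank. In Section~\ref{section-algebra} we use these divisors instead to map $X$ to a semiabelian variety on which the correspondence acts by translations. A related use of the quasi-Albanese map, for complex self-maps with a dense orbit, is in~\cite[\S7]{lprt}. In Section~\ref{section-analytic} we use closed logarithmic forms, following Jouanolou~\cite{jouanolou}, Ghys~\cite{ghys} and Cantat. We normalise them in the classical way to have imaginary periods, as in~\cite{pereira}. The additional work there is to handle an arbitrary nilpotent structure. Section~\ref{section-main} assembles the main theorem. Theorem~\ref{frobenius}, proved in Section~\ref{section-frobenius}, needs a different idea: the average ramification along a periodic hypersurface takes only finitely many values. We do not classify the inseparable {\em correspondences} satisfying~(3), and we end with a question about them.

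\medskip
\noindent
{\em Throughout, $n:=\dim X\geq1$. Commutative algebraic groups are written additively.}

\bigskip
\section{Some preliminaries on semiabelian varieties}

\noindent
A semiabelian variety $G$ is an extension of an abelian variety $A$ by a torus $T$. Its {\em toric rank} is $\dim T$. Quotients and connected reduced subgroups of $G$ are again semiabelian. We need two classical facts, valid in all characteristics.

\begin{fact}[Barsotti--Weil; see {\cite[Chapter~VII]{serre}}]
\label{bw}
Extensions of $A$ by $\mathbb G_m^r$ correspond to tuples $(P_1,\dots,P_r)$ in $\Pic^0(A)$. The extension is the fibre product over $A$ of the line bundles $P_j$ with their zero sections removed.
\end{fact}

\begin{fact}[see {\cite[Chapters~IV and~VI]{lang-av}}]
\label{albanese}
Let $X$ be normal and projective, with Albanese rational map $\alpha:X\to A$. Then $\alpha$ is regular on $X^{\sm}$. Every divisor algebraically equivalent to zero is, on $X^{\sm}$, the divisor of a rational section of $\alpha^*P$ for some $P\in\Pic^0(A)$.
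\end{fact}

Let $Y$ be a normal projective variety and $\beta:Y\to G$ a rational map. The induced map to $A$ is regular on $Y^{\sm}$, and $G\to A$ is Zariski locally trivial. So near any smooth point we can write
\begin{equation}
\label{local}
\beta=\beta_0+\tau
\end{equation}
with $\beta_0$ regular and $\tau$ a rational map to $T$. Here $\tau$ is unique up to a regular map to $T$. For each character $\chi$ of $T$, the local divisors $\divisor(\chi\tau)$ therefore glue to a divisor $\divisor_\chi\beta$ on $Y$. This divisor is additive in $\chi$ and in $\beta$, and is compatible with homomorphisms of semiabelian varieties. By Fact~\ref{bw}, on $Y^{\sm}$ it is the divisor of a rational section of the pullback of an element of $\Pic^0(A)$.

Write $\langle\beta\rangle$ for the subgroup generated by the differences $\beta(y)-\beta(y')$. It is closed and connected.

\begin{lemma}
\label{toric}
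Each $\divisor_\chi\beta$ has degree zero in any projective embedding of $Y$. The toric rank of $\langle\beta\rangle$ equals the rank of the group formed by the $\divisor_\chi\beta$.
\end{lemma}

\begin{proof}
We may assume $\dim Y\geq1$. As $Y$ is normal, a general one-dimensional linear section is a complete irreducible curve $C\subseteq Y^{\sm}$. The pullback to $C$ of an element of $\Pic^0(A)$ has degree zero, which gives the first statement.

For the second, translate $\beta$ so that it maps into $\langle\beta\rangle$. Characters of a subtorus extend to $T$, so we may assume $G=\langle\beta\rangle$. We must show that $\chi\mapsto\divisor_\chi\beta$ is injective. Suppose $\chi\neq0$ and $\divisor_\chi\beta=0$. Dividing $G$ by the scheme-theoretic kernel of $\chi$, we may assume $T=\mathbb G_m$ and $\chi=\id$. Then $\beta$ is regular on $Y^{\sm}$ by~(\ref{local}). For $C$ as above, $\langle\beta|_C\rangle$ is complete, so it lies in the largest abelian subvariety $A_0$ of $G$. Pairs of points on such curves are dense in $Y\times Y$. Hence $G=\langle\beta\rangle\subseteq A_0$, which is impossible as $G$ contains $\mathbb G_m$.
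\end{proof}

\bigskip
\section{The algebraic bound}
\label{section-algebra}

\noindent
The next statement contains Theorem~\ref{bound} in positive characteristic. It does not need the maps to extend to the compactification.

\begin{theorem}
\label{bound-algebra}
Suppose
\begin{itemize}
\item $X$ is a normal projective variety,
\item $V$ is an algebraic scheme without embedded components, and is reduced if the characteristic is zero,
\item $\phi_1,\phi_2:V\to X^{\sm}$ are morphisms, dominant on each component, and
\item $W$ is a normal projective compactification of the normalisation of $V_{\red}$, with $b$ prime divisors in its boundary.
\end{itemize}
If every invariant rational function is constant then $\rank\Inv\leq n+\rho(X)+(b-1)_+$.
\end{theorem}

\begin{proof}
Let $D_1,\dots,D_r\in\Inv$ be linearly independent and algebraically equivalent to zero. It is enough to show that $r\leq n+(b-1)_+$.

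By Fact~\ref{albanese}, $D_j$ is the divisor of a rational section of some $\alpha^*P_j$. By Fact~\ref{bw} these sections define a rational map $a:X\to G$ to an extension of $A$ by $T=\mathbb G_m^r$. The divisors $\divisor_\chi a$ are exactly the integer combinations of the $D_j$. So $\langle a\rangle$ contains $T$, by Lemma~\ref{toric}. After a translation we may replace $G$ by $\langle a\rangle$.

Let $W_i$ be a component of $W$, with $b_i$ boundary divisors. Let $\beta_i:W_i\to G$ be the rational map induced by $a\phi_1-a\phi_2$. At smooth points of $W_i$ over $V$, formula~(\ref{local}) shows that $\divisor_\chi\beta_i$ is the difference of the two pullbacks of $\divisor_\chi a$. This difference is zero because $\divisor_\chi a\in\Inv$. So the $\divisor_\chi\beta_i$ are divisors of degree zero supported on the boundary. By Lemma~\ref{toric}, the toric rank of $\langle\beta_i\rangle$ is at most $(b_i-1)_+$. Setting $G':=G/\sum_i\langle\beta_i\rangle$, we get
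\begin{equation}
\label{dimG}
\dim G'\geq r-\sum_i(b_i-1)_+\geq r-(b-1)_+.
\end{equation}

Let $a':X\to G'$ be induced by $a$, so that $\langle a'\rangle=G'$. Each $\beta_i$ becomes a constant $t_i\in G'(K)$. Let $R_i$ be the local ring of $V$ at the corresponding generic point. It is artinian, and
$$a'\phi_1-a'\phi_2-t_i\in G'(R_i)$$
reduces to zero modulo the maximal ideal. If $V$ is reduced, this point is zero. In characteristic $p$, multiplication by $p$ pulls the maximal ideal of $\mathcal O_{G',0}$ back into its square, so some $p^k$ kills all these points. We then replace $a'$ and $t_i$ by $p^ka'$ and $p^kt_i$. This preserves $\langle a'\rangle=G'$, since multiplication by $p$ is surjective on $G'$. In either case we now have
\begin{equation}
\label{translation}
a'\phi_1=a'\phi_2+t_i\quad\text{in }G'(R_i),\text{ for all }i.
\end{equation}

Let $Y$ be the closure of $a'(X)$, and $C$ the closure of the group generated by the $t_i$. Dominance and~(\ref{translation}) give $Y+t_i=Y$, and so $Y+C=Y$. Also by~(\ref{translation}), the induced map $X\to G'/C$ pulls rational functions on the closure of its image back to invariant functions. That map is therefore constant, and $Y$ is a single coset of $C$. Hence $C=\langle a'\rangle=G'$, and $\dim G'=\dim Y\leq n$. With~(\ref{dimG}), this proves the theorem.
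\end{proof}

If $K=\mathbb F_p^{\alg}$ then the $t_i$ are torsion and $G'=0$. So over that field the term $n$ can be omitted from the bound.

\bigskip
\section{The analytic bound}
\label{section-analytic}

\noindent
Fix an analytic model. Let $\pi:W\to Z$ be the normalisation of $Z_{\red}$ and put $\psi_\nu:=\phi_\nu\pi$. The $b$ prime divisors of $W$ over $Z\setminus V$ are called {\em boundary divisors}.

We first define $\mathcal E$. Fix $e\geq1$ with $\mathcal N^{e+1}=0$. Let $\mathcal I$ be the ideal of the diagonal in $Z\times Z$, regard $\mathcal I/\mathcal I^{e+1}$ as an $\mathcal O_Z$-module through the first projection, and put $\mathcal J:=\pi^*(\mathcal I/\mathcal I^{e+1})$. A local function $f$ on $Z$ has a {\em jet} $jf$, the section of $\mathcal J$ given by $f(z')-f(z)$. Its value at a point over $z$ is the class of $f-f(z)$ in $\mathfrak m_z/\mathfrak m_z^{e+1}$. For a boundary divisor $E$, let $r_E$ be the larger of the orders of vanishing along $E$ of the two maps $\psi_\nu^*\Omega_X^n\to\Omega^n_W$. These orders are finite by dominance. Set
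\begin{equation}
\label{sheaf}
\Delta:=\sum_E(1+r_E)E,\qquad \mathcal E:=\big(\mathcal J\otimes\mathcal O_W(e\Delta)\big)^{\vee\vee}.
\end{equation}
The same definitions apply to an algebraic model in characteristic zero.

\begin{theorem}
\label{bound-analytic}
If every invariant meromorphic function is constant then~(\ref{ineq}) holds with $c=h^0(W,\mathcal E)$. It also holds with $c=h^0(V,\mathcal N)$ when this is finite.
\end{theorem}

\begin{proof}
Let $D_1,\dots,D_r\in\Inv$ be linearly independent, and let $S$ be the union of their supports. The real divisors $D=\sum d_jD_j$ with zero Bott--Chern class form a space $\Lambda_0$ of dimension at least $r-\rho(X)$. By the Poincar\'e--Lelong formula, for each $D\in\Lambda_0$ there is a real function $u_D$ on $X\setminus S$ that has the form
$$u_D=\operatorname{Re}h+\sum_jd_j\log|f_j|$$
near every point of $X$. Here $h$ is holomorphic and $f_j$ is a local meromorphic equation of $D_j$. As $X$ is compact, $u_D$ is unique up to a constant. So the closed meromorphic form
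$$\omega_D:=2\partial u_D=dh+\sum_jd_j\frac{df_j}{f_j}$$
depends linearly on $D$. Its residue divisor is $D$.

The real divisor $B(D):=\psi_1^{-1}(D)-\psi_2^{-1}(D)$ is supported on the boundary. Suppose $B(D)\geq0$. Then $u_D\psi_1-u_D\psi_2$ extends to a plurisubharmonic function on $W^{\sm}$. On a normal space such functions extend across analytic sets of codimension at least two~\cite{gr}. By the maximum principle it is therefore constant on each component of $W$, and so $B(D)=0$. Thus $B(\Lambda_0)\subseteq\mathbb R^b$ contains no nonzero effective divisor, and has dimension at most $(b-1)_+$. Putting $\Lambda:=(\ker B)\otimes_{\mathbb R}\mathbb C$, we get
\begin{equation}
\label{dimL}
\dim_{\mathbb C}\Lambda\geq r-\rho(X)-(b-1)_+.
\end{equation}

Next we attach a nilpotent function to each $D\in\ker B$. Given $z\in V$, take local data $h^{(\nu)},f_j^{(\nu)}$ as above at $\phi_\nu(z)$. Since $D_j\in\Inv$, the quotient $w_j:=f_j^{(1)}\phi_1/f_j^{(2)}\phi_2$ is a unit of $\mathcal O_{V,z}$. The germ
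$$h^{(1)}\phi_1-h^{(2)}\phi_2+\sum_jd_j\log w_j$$
is independent of the choices, up to a constant. Its pullback to $W$ has real part $u_D\psi_1-u_D\psi_2$, which we have just seen is locally constant. So the germ is constant on $V_{\red}$, and there is a unique constant whose subtraction makes it nilpotent. These nilpotent germs glue to a section $\kappa_D\in H^0(V,\mathcal N)$.

Extend $D\mapsto\omega_D$ and $D\mapsto\kappa_D$ complex-linearly to $\Lambda$. The first map is injective, as one sees by taking residues. If neither $\phi_\nu(z)$ lies in $S$, then
\begin{equation}
\label{kappa}
\kappa_D=F_D^{(1)}\phi_1-F_D^{(2)}\phi_2\quad\text{in }\mathcal O_{V,z},
\end{equation}
where $F_D^{(\nu)}$ is the local primitive of $\omega_D$ vanishing at $\phi_\nu(z)$.

\begin{claim}
\label{kernel}
Either $\dim\Lambda=n$ or $\dim\ker\kappa\leq n-1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{kernel}]
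We may assume $\ker\kappa\neq0$. Choose as many elements of $\ker\kappa$ as possible whose forms $\omega_1,\dots,\omega_k$ satisfy $\Theta:=\omega_1\wedge\dots\wedge\omega_k\neq0$. We show that every $D\in\Lambda$ with $\omega_D\wedge\Theta=0$ is a linear combination of these $k$ elements. This applies to all of $\ker\kappa$, and to all of $\Lambda$ if $k=n$, so the claim will follow.

By Cramer's rule, $\omega_D=\sum g_i\omega_i$ with $g_i$ meromorphic on $X$. Let $z\in V$ be such that both $\phi_\nu(z)$ avoid $S$ and the zeros of $\Theta$. Such $z$ form a dense Zariski open set. The primitives of $\omega_1,\dots,\omega_k$ define germs of submersions
$$F^{(\nu)}:(X,\phi_\nu(z))\to(\mathbb C^k,0).$$
By~(\ref{kappa}), $F^{(1)}\phi_1$ and $F^{(2)}\phi_2$ are the same morphism $F:(V,z)\to(\mathbb C^k,0)$. Since $\omega_D\wedge\Theta=0$, there are holomorphic $\Phi_1,\Phi_2$ on a small polydisc with
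$$F_D^{(\nu)}=\Phi_\nu\circ F^{(\nu)}\quad\text{and}\quad g_i=(\partial_i\Phi_\nu)\circ F^{(\nu)}\quad\text{near }\phi_\nu(z).$$
Now $(\Phi_1-\Phi_2)\circ F=\kappa_D$ is nilpotent, so $\Phi_1-\Phi_2$ vanishes on the image of $F$. That image has nonempty interior, because $\phi_1|_{V_{\red}}$ is a submersion at points arbitrarily close to $z$. Hence $\Phi_1=\Phi_2$, and so $g_i\phi_1=g_i\phi_2$ in $\mathcal O_{V,z}$. The $g_i$ are thus invariant, and therefore constant.
\end{proof}

\begin{claim}
\label{image}
$\dim\kappa(\Lambda)\leq h^0(W,\mathcal E)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{image}]
We first check that a section $f$ of $\mathcal N$ is zero if $jf$ vanishes generically. On a dense open set, $V_{\red}$ is smooth and all the $\mathcal N^i/\mathcal N^{i+1}$ are locally free. Lift local coordinates on $V_{\red}$ there to a tuple $t$ of functions on $V$. Then $\mathcal O_V$ is locally a finite free module over the holomorphic functions of $t$. At each nearby point $z$ we have $\mathfrak m_z=(t-t(z))+\mathcal N_z$, and so $f\in\mathfrak m_z^{e+1}\subseteq(t-t(z))$. The coordinates of $f$ in a basis therefore vanish identically. So $f$ is zero on a dense open set, and hence on $V$, which has no embedded components.

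It remains to show that $j\kappa_D$ extends to a section of $\mathcal E$. As $\mathcal E$ is reflexive and $W$ is normal, it suffices to work near a general point $w$ of a boundary divisor $E$. Choose coordinates $x^{(\nu)}$ on $X$ at $\psi_\nu(w)$. For $|\alpha|\geq1$, the derivative $\partial^\alpha$ of a primitive of $\omega_D$ is a single-valued meromorphic function $F^{(\nu)}_\alpha$ on this chart. By~(\ref{kappa}) and Taylor's formula,
$$j\kappa_D=\sum_{\nu=1,2}(-1)^{\nu-1}\sum_{1\leq|\alpha|\leq e}\frac{F_\alpha^{(\nu)}\psi_\nu}{\alpha!}\,\big(j(x^{(\nu)}\phi_\nu)\big)^\alpha$$
on a dense open subset of a neighbourhood of $w$. The jets on the right are holomorphic at $w$. So it is enough to prove that $F_\alpha^{(\nu)}\psi_\nu$ has a pole of order at most $|\alpha|(1+r_E)$ along $E$.

Drop the index $\nu$. Some $n\times n$ minor of the Jacobian of $\psi$ vanishes to order at most $r_E$ along $E$. Cramer's rule gives meromorphic vector fields $\xi_1,\dots,\xi_n$ near $w$, with poles of order at most $r_E$ along $E$, such that $\xi_i(f\psi)=(\partial_if)\psi$ for all $f$. The form $\psi^*\omega_D$ is a holomorphic form plus a linear combination of logarithmic differentials, so it has at most a simple pole along $E$. Contracting it with $\xi_i$ gives the estimate for $|\alpha|=1$. Each further application of a $\xi_i$ raises the order of the pole by at most $1+r_E$.
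\end{proof}

Of course also $\dim\kappa(\Lambda)\leq h^0(V,\mathcal N)$. So, for either value of $c$, the claims give $\dim\Lambda\leq\max(n,n-1+c)=n+(c-1)_+$. The theorem now follows from~(\ref{dimL}).
\end{proof}

\bigskip
\section{Proof of the main theorem, and sharpness}
\label{section-main}

\begin{proof}[Proof of Theorem~\ref{bound}]
In positive characteristic, use Theorem~\ref{bound-algebra}. In characteristic zero, the model and any finitely many members of $\Inv$ are defined over an algebraically closed subfield of $K$ that embeds in $\mathbb C$. Extension of algebraically closed fields does not change $\rho(X)$, $b$ or $c$. Nor does it affect the existence of a nonconstant invariant function, since the coefficients of such a function can be specialised. So we may take $K=\mathbb C$ and apply Theorem~\ref{bound-analytic} and GAGA.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
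Assume~(2). Choose a dense open $U\subseteq X^{\sm}$ on which $g$ is regular. Choose a dense open $V\subseteq Z$, sent into $U$ by both maps, on which $g\phi_1=g\phi_2$. For $\lambda\in K$ let $H_\lambda$ be the closure of the divisor of $g-\lambda$ on $U$. These divisors witness~(1).

In characteristic zero we can shrink $U$ so that $g$ is smooth, and then the $H_\lambda$ are reduced. The same is possible in characteristic $p$ if $Z$ is reduced. Indeed, a $p$th root of an invariant function is then invariant, so we may assume $g$ is not a $p$th power. Under the hypotheses of~(3) we can also arrange that $\phi_1,\phi_2$ are smooth on $V$. Smooth morphisms are open and pull reduced subschemes back to reduced subschemes, so
\begin{equation}
\label{transform}
\phi_\nu^{-1}(H)=\phi_\nu^*H\quad\text{on }V,\text{ for every hypersurface }H.
\end{equation}
Each component of $\phi_\nu^*H_\lambda$ has codimension one in a component of $Z$. Only finitely many such subvarieties lie in $Z\setminus V$, and under each map each of them dominates a component of at most one $H_\lambda$. Hence $\phi_1^*H_\lambda=\phi_2^*H_\lambda$ for all but finitely many $\lambda$. This proves~(3).

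For the converses we construct a model. Choose a dense affine open $U\subseteq X^{\sm}$ and a normal projective compactification $\overline X$ of $U$, smooth in characteristic zero. In case~(1) start with the given $V$. In case~(3) start with a dense open $V$ on which both maps are smooth. Shrink $V$ to a dense affine open subset, without embedded components, that both maps send into $U$. Embed $V$ in some $\mathbb A^l$, and let $\overline Z$ be the scheme-theoretic closure of the graph of $(\phi_1,\phi_2)$ in $\mathbb P^l\times\overline X\times\overline X$. Then $\overline X,\overline Z,V$ and the two projections form a model.

If $H$ is as in~(1), the closure of $H|_U$ in $\overline X$ belongs to $\Inv$. By~(\ref{transform}) the same holds if $H$ is as in~(3). Let $a$ be the number of irreducible hypersurfaces of $X$ that miss $U$. If~(2) fails then, by Theorem~\ref{bound}, there are at most
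\begin{equation}
\label{N}
N:=a+n+\rho(\overline X)+(b-1)_++(c-1)_+
\end{equation}
linearly independent such $H$. Infinitely many divisors with distinct supports span a group of infinite rank. So each of~(1) and~(3) implies~(2).

Finally we prove uniformity. By a family we mean data as in the theorem over a base $T$ of finite type over $K$, the maps being given on an open subscheme of the total space of the $Z$'s. We consider those fibres that satisfy the hypotheses. By noetherian induction it suffices to bound $N$ over a dense open subset of an integral $T$. The hypotheses are constructible conditions on $T$, so we may assume they hold at the geometric generic point. Construct a model there as above. Choose also an alteration $X'\to\overline X$ with $X'$ smooth and projective~\cite{dejong}.

All of this is defined over a finite extension of $K(T)$. So it spreads out over a variety $T'$ whose image in $T$ contains a dense open set. Shrink $T'$, using generic flatness and the constructibility theorems of~\cite[\S9]{ega}. Then each fibre is a model of the corresponding member of the family, with the same $a$ and $b$, and $W$ specialises to the normalisation of the reduced fibre. In characteristic zero we may further assume that the formation of $\Delta$ and $\mathcal E$ commutes with passage to fibres, and that $h^0(W,\mathcal E)$ is constant. Theorem~\ref{bound-analytic} allows us to use this value for $c$ on every fibre. We may also assume that $X'$ spreads out to a smooth projective family of alterations. Pushforward of divisors along an alteration respects algebraic equivalence, and is surjective after tensoring with $\mathbb Q$. Hence, for $t\in T'$,
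$$\rho(\overline X_t)\leq\rho(X'_t)\leq b_2(X'_t).$$
The $\ell$-adic Betti number on the right is independent of $t$. So~(\ref{N}) is bounded on $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
The inequality is Theorem~\ref{bound-analytic}. The equivalences follow by the argument just given, with Zariski open sets taken in the analytic sense. Only the construction of the model changes. We take $U=X^{\sm}$, let $\overline X\to X$ be a resolution that is an isomorphism over $U$, and let $\overline Z$ be the closure in $Z\times\overline X\times\overline X$ of the graph over $V$. This is a compact complex space because the maps are meromorphic.
\end{proof}

\begin{example}
\label{sharp}
None of the following models has a nonconstant invariant function, and each gives equality in~(\ref{ineq}). The first two exist over every $K$ that is not algebraic over a finite field.
\begin{itemize}
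\item[(a)]
Let $V=Z=X$ be a smooth projective toric variety. Let $\phi_2=\id$, and let $\phi_1$ be translation by an element that generates a dense subgroup of the torus. Then $b=c=0$, and the $n+\rho(X)$ toric divisors lie in $\Inv$.
\item[(b)]
Let $Z=X=\mathbb P^1$, $\phi_2=\id$ and $\phi_1(x)=\lambda x$, where $\lambda\in K^\times$ is not a root of unity. For $b\geq1$ let $V=\mathbb P^1\setminus\{1,\lambda,\dots,\lambda^{b-1}\}$. Then $0$ and $\infty$ lie in $\Inv$. So do $\lambda,\dots,\lambda^{b-1}$, whose inverse images in $V$ are empty. The rank is $2+(b-1)$.
\item[(c)]
In characteristic zero, let $P$ be a polynomial of degree $c+1\geq2$ with simple roots. Then $P(x)\,d/dx$ is a derivation $\mathcal O\to\mathcal O(c-1)$ on $\mathbb P^1$. It defines a model with $V=Z=\spec(\mathcal O\oplus\mathcal O(c-1)\epsilon)$ and $h^0(V,\mathcal N)=c$. The roots of $P$ give rank $2+(c-1)$.
\end{itemize}
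Two models combine to a model $(Z\times X')\sqcup(X\times Z')$ on $X\times X'$. For the examples above, $n$, $\rho$, $b$ and $c$ add under this operation, invariant divisors pull back to invariant divisors, and no nonconstant invariant function appears. Combining one model of each type therefore gives equality with all four terms contributing.
\end{example}

\bigskip
\section{Inseparable rational dynamics}
\label{section-frobenius}

\noindent
In this section $K$ has characteristic $p>0$ and $\phi:X\to X$ is a dominant rational map. Choose a dense smooth affine open $U\subseteq X$ such that $U':=\phi^{-1}(U)$ is smooth, and $\phi:U'\to U$ is a finite purely inseparable morphism followed by a finite \'etale one. If a prime divisor $E$ meets $U'$, the closure of its image is a prime divisor $\phi(E)$. The multiplicity of $E$ in the pullback of $\phi(E)$ is a power of $p$.

Given a dense open $\Omega\subseteq U\cap U'$, a {\em cycle in $\Omega$} is a periodic sequence $(E_i)_{i\in\mathbb Z}$ of prime divisors meeting $\Omega$, with $\phi(E_i)=E_{i+1}$. Let $\ell$ be its period and $e_i$ the multiplicity of $E_i$ in the pullback of $E_{i+1}$. The {\em slope} of the cycle is
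$$s:=\frac1\ell\log_p(e_0\cdots e_{\ell-1})\in\mathbb Q_{\geq0}.$$

\begin{proposition}
\label{slopes}
For some dense open $\Omega$, the cycles in $\Omega$ have only finitely many slopes.
\end{proposition}

We will read off the possible slopes from the powers of $p$ occurring in minimal algebraic relations. These exponents are the ones used by Cartwright~\cite{cartwright} to construct the Lindstr\"om valuation of an algebraic matroid. We also need the following theorem of Hrushovski; see~\cite[Theorem~0.1]{varshavsky}.

\begin{fact}
\label{hrushovski}
Let $Y$ be a geometrically irreducible variety over a finite field $k$, and $f:Y^\circ\to Y$ a dominant morphism from a dense open subset, all over $k$. Then there is $y\in Y^\circ(k^{\alg})$ such that $f(y)$ is the image of $y$ under a power of the $k$-Frobenius.
\end{fact}

\noindent
The forward orbit of such a $y$ consists of Galois conjugates of $y$. So it stays in $Y^\circ$, and $y$ is periodic.

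\begin{proof}[Proof of Proposition~\ref{slopes}]
Fix finitely many nonconstant generators of $K[U]$. For each generator $x$, choose a minimal $I\subseteq\{0,\dots,n\}$ such that $(x\phi^i)_{i\in I}$ is algebraically dependent over $K$. Then $|I|\geq2$. Write the irreducible relation among these functions as
\begin{equation}
\label{relation}
Q\big((x\phi^i)^{p^{m_i}}:i\in I\big)=0,
\end{equation}
where $Q$ is a polynomial and each $m_i$ is as large as possible. Then each $\partial_iQ$ is a nonzero polynomial. The function
$$Q_i:=(\partial_iQ)\big((x\phi^j)^{p^{m_j}}:j\in I\big)$$
is nonzero too, since otherwise we would have a relation of smaller degree in $x\phi^i$. Choose $\Omega$ so that the first $n$ iterates of its points lie in $U\cap U'$, and so that, for every generator $x$, no $Q_i$ vanishes anywhere on $\Omega$.

We show that the slope $s$ of a cycle $(E_i)$ in $\Omega$ satisfies $m_i+si=m_j+sj$ for some generator $x$ and some $i\neq j$ in its set $I$. This leaves finitely many possibilities for $s$. Suppose not. Then there is $\varepsilon>0$ such that, for each $x$, the numbers $m_i+si$ differ pairwise by at least $\varepsilon$.

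Let $h_i$ be a local equation of $E_i$ at its generic point, chosen periodically in $i$. So
\begin{equation}
\label{normal}
h_{i+1}\phi=w_ih_i^{e_i},
\end{equation}
where $w_i$ and $dh_i$ are regular and nonvanishing at the generic point of $E_i$. All these data are defined over a finitely generated $\mathbb F_p$-algebra. Specialise them at a general closed point. This preserves the identities~(\ref{relation}) and~(\ref{normal}), the stated regularity and nonvanishing, the smoothness and the generators of $U$, the geometric irreducibility of $U$ and the $E_i$, and the dominance of $E_i\to E_{i+1}$. Nothing else is used below, so we may assume $K=\mathbb F_p^{\alg}$.

Apply Fact~\ref{hrushovski} to $\phi^\ell$ on a suitable open subset of $E_0$. We get a periodic orbit $y_j=\phi^j(y_0)\in E_j\cap\Omega$ such that $h_j,w_j$ are regular at $y_j$, and $dh_j,w_j$ do not vanish there. Choose $z_1,\dots,z_{n-1}$ so that $z_1,\dots,z_{n-1},h_0$ is a regular system of parameters at $y_0$. Let $k$ be a finite field over which all of this is defined.

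An {\em arc} is a $K[[t]]$-point of $U$, and we regard points as constant arcs. For arcs $\gamma,\gamma'$ with the same centre, put
$$\delta(\gamma,\gamma'):=\log_p\min_x\ord_t\big(x(\gamma)-x(\gamma')\big)\in[0,\infty],$$
the minimum being over our generators. Any regular system of parameters at the centre gives the same value. We have $\delta(\gamma,\gamma'')\geq\min(\delta(\gamma,\gamma'),\delta(\gamma',\gamma''))$, and applying $\phi$ to two arcs centred in $\Omega$ does not decrease $\delta$. Given an arc $\gamma_0$ centred at $y_0$, set
$$\gamma_j:=\phi^j\gamma_0,\qquad u_j:=\delta(\gamma_j,y_j)-sj\qquad(j\geq0).$$

\begin{claim}
\label{descent}
If $j\geq n$ and $u_j<\infty$, then $u_{j'}\leq u_j-\varepsilon$ for some $j'$ with $|j'-j|\leq n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{descent}]
Let $x$ be a generator attaining the minimum in $\delta(\gamma_j,y_j)$. Let $i_0\in I$ minimise $m_i+si$. Put $j_0:=j-i_0\geq0$ and $\xi_i:=x(\gamma_{j_0+i})-x(y_{j_0+i})$. Evaluating~(\ref{relation}) at $\gamma_{j_0}$ and at $y_{j_0}$, and subtracting, gives
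$$\sum_{i\in I}\big(Q_i(y_{j_0})+O(t)\big)\,\xi_i^{p^{m_i}}=0.$$
The coefficients are units of $K[[t]]$. So some $i\neq i_0$ satisfies
$$m_i+\log_p\ord_t\xi_i\leq m_{i_0}+\log_p\ord_t\xi_{i_0}=m_{i_0}+u_j+sj.$$
It follows that
$$u_{j_0+i}\leq\log_p\ord_t\xi_i-s(j_0+i)\leq u_j+(m_{i_0}+si_0)-(m_i+si)\leq u_j-\varepsilon,$$
as required.
\end{proof}

We now find an arc for which the claim cannot hold. Let $M>2n^2s/\varepsilon$ be a positive multiple of $n$, of $\ell$ and of the period of $y_0$, such that $q:=p^{2Ms}$ is a power of $|k|$. Put $L:=2M$. Let $\Fr$ be the $q$-power Frobenius of $U$ over $k$, which is the identity if $s=0$. It commutes with $\phi$, fixes each $y_j$, and increases $\delta$ by exactly $Ls$.

The $n-1$ equations $z_i\phi^L=z_i^q$ hold at $y_0$. So they cut out a scheme of positive dimension at $y_0$. Let $\gamma_0$ be a nonconstant arc in this scheme centred at $y_0$, and put $\eta:=\log_p\ord_th_0(\gamma_0)\in[0,\infty]$. By~(\ref{normal}),
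\begin{equation}
\label{growth}
\log_p\ord_th_0(\gamma_j)=\eta+sj\quad\text{whenever }\ell\mid j.
\end{equation}
The arcs $\gamma_L$ and $\Fr\gamma_0$ have the same $z$-coordinates, so~(\ref{growth}) gives $\delta(\gamma_L,\Fr\gamma_0)\geq\eta+Ls$. Hence $\delta(\gamma_{L+i},\Fr\gamma_i)\geq\eta+Ls$ for all $i\geq0$. Also $\delta(\Fr\gamma_i,y_i)=u_i+s(L+i)$. With $\theta:=\eta-2ns$, the ultrametric inequality therefore yields
\begin{equation}
\label{periodic}
\min(u_{L+i},\theta)=\min(u_i,\theta)\quad\text{for }0\leq i\leq2n.
\end{equation}

Let $\mu$ be the least of $u_0,\dots,u_{L+2n}$. It is finite because $\gamma_0$ is nonconstant. If $\mu<\theta$ then by~(\ref{periodic}) the minimum is attained at some $j$ with $n\leq j\leq L+n$, contradicting Claim~\ref{descent}. So $\mu\geq\theta$, and in particular $\eta$ is finite. On the other hand $u_M\leq\eta$ by~(\ref{growth}). Starting at $M$, apply the claim $M/n$ times. This gives $j\in[0,L]$ with
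$$u_j\leq\eta-\varepsilon M/n<\eta-2ns=\theta,$$
a contradiction.
\end{proof}

The next lemma adapts the descent and finite generation argument of~\cite[\S\S3--4]{bmt}.

\begin{lemma}
\label{twisted}
Let $V\subseteq U$ be dense and open, $\psi:V\to U$ a dominant morphism, and $q>1$ an integer. Suppose that infinitely many prime divisors occur in effective divisors $D$ on $U$ satisfying $\psi^{-1}(D)=qD$ on $V$. Then $g\psi=g^q$ for some $g\in K(X)\setminus K$.
\end{lemma}

\begin{proof}
Let $k_0\subseteq K$ be a finitely generated field of definition for $U,V,\psi$. If all such $D$ are defined over $k_0^{\alg}$, put $k:=k_0$. Otherwise choose one that is not, and a finitely generated $k\supseteq k_0$ over which it is defined. It has infinitely many conjugates under $\operatorname{Aut}(k^{\alg}/k_0^{\alg})$, all with the same multiplicities and satisfying the same equation. In either case infinitely many prime divisors occur in effective solutions defined over $k^{\alg}$. The sum of the conjugates over $k$ of such a solution, multiplied by a power of $p$, is defined over $k$. So the solutions on the $k$-variety $U_k$ form a group of infinite rank.

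The class group of a smooth variety over a finitely generated field is finitely generated, and so is the group $\mathcal O(V)^\times/K^\times$; see~\cite[Chapter~2, \S7]{lang-fdg}. By the first fact, the $f\in k(U_k)^\times/k^\times$ whose divisors are solutions form a group of infinite rank. For each of them $f\psi/f^q$ is a unit on $V$. By the second fact, some nonconstant $f$ has $f\psi=\lambda f^q$ with $\lambda\in K^\times$. Take $g:=\mu f$ where $\mu^{q-1}=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frobenius}]
Suppose there are infinitely many $H$ with $\phi^*H=H$. Form a graph on the irreducible hypersurfaces of $X$ by joining $E$ to each component of $\phi^*E$. The components of each $H$ form a union of connected components of this graph. So the graph has infinitely many finite connected components. Take $\Omega$ from Proposition~\ref{slopes}. All but finitely many of these finite components consist of prime divisors meeting $\Omega$. On such a component $E\mapsto\phi(E)$ is surjective, and hence is a cyclic permutation. We obtain infinitely many disjoint cycles in $\Omega$, each satisfying $\phi^{-1}(E_{i+1})=e_iE_i$ on $U'$. Infinitely many of them have the same slope $s$.

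If $s=0$ then all the $e_i$ are $1$. The sums of the cycles then satisfy condition~(1) of Theorem~\ref{main} for $\phi$ and $\id$, and we get $g\phi=g$.

Otherwise write $s=k/m$ with $k,m\geq1$. Fix one of the cycles. Over each orbit of $i\mapsto i+m$ on $\mathbb Z/\ell\mathbb Z$, the numbers $p^{-k}e_i\cdots e_{i+m-1}$ have product $1$. So there are positive integers $d_i$, for $i\in\mathbb Z/\ell\mathbb Z$, with
$$d_{i+m}\,e_i\cdots e_{i+m-1}=p^kd_i.$$
Then $D:=\sum d_iE_i$ satisfies $(\phi^m)^{-1}(D)=p^kD$ on the set $V$ of $y\in U$ with $y,\phi(y),\dots,\phi^{m-1}(y)\in U'$. This open set does not depend on the cycle. So Lemma~\ref{twisted} gives $g\phi^m=g^{p^k}$.

Conversely, suppose $g\phi^m=g^{p^k}$. For an orbit $O$ of $\lambda\mapsto\lambda^p$ on $\mathbb F_p^{\alg}$, let $S_O$ be the set of prime divisors along which one of $g,g\phi,\dots,g\phi^{m-1}$ is constant with value in $O$. Each $S_O$ is finite, and each prime divisor belongs to at most $m$ of these sets. So for all but finitely many $O$, the set $S_O$ is nonempty and its members all meet $U\cap U'$. If $E$ meets $U'$, the equation for $g$ shows that $E\in S_O$ if and only if $\phi(E)\in S_O$. The unions of these sets $S_O$ are therefore infinitely many hypersurfaces $H$ with $\phi^*H=H$.
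\end{proof}

Theorem~\ref{frobenius} does not extend verbatim to correspondences. Let $X$ be the symmetric square of $\mathbb A^1$ and $Z=\mathbb A^2$, with $\phi_1(x,y)=\{x^p,y\}$ and $\phi_2(x,y)=\{x,y\}$. The pairs meeting a given finite subfield of $K$ form a hypersurface $H$ with $\phi_1^*H=\phi_2^*H$. But a comparison of degrees in $x$ and in $y$ shows that no nonconstant symmetric $g$ satisfies $g(x^{p^m},y)=g(x,y)^{p^k}$ with $m\geq1$. What is preserved up to Frobenius here is the set $\{x,y\}$ of algebraic functions on $X$. We do not know whether this always happens.

\begin{question}
Suppose $\phi_1,\phi_2:Z\to X$ are dominant rational maps of varieties, possibly inseparable, satisfying condition~(3) of Theorem~\ref{main}. Must there be a nonconstant polynomial over $K(X)$, with no root in $K$, such that the roots of its two pullbacks lie in the same set of Frobenius orbits in $K(Z)^{\alg}$?
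\end{question}

\end{document}
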